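\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\rho_{\mathrm{det}}}

\begin{document}

\title{One pass is enough: optimal maze-solving in a gradient of chemo-attractants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plasmodium of \emph{Physarum polycephalum} can cross a maze in one pass by growing towards a source of chemo-attractant, but its path may be far from shortest. We determine how short a path can be guaranteed when the attractant diffuses and decays. In a network of channels, an active zone that picks exits at random, in proportion to their gradients, arrives in time $O(L)$ along a path of length at most $\rho L+O(1)$ with any prescribed probability. Here $L$ is the length of a shortest path. The constant $\rho$ is explicit, is independent of the size of the maze, and tends to $1$ as the decay length $\lambda$ decreases. In a steady field no strategy has a smaller constant, even with memory, backtracking and many active zones. We also find the best constant for deterministic one-pass rules. It is attained by the steepest exit and is of order $\rho^2$ for large $\lambda$. In planar mazes with channel width of order $w\le\lambda$, gradient following has worst-case length ratio of order $\sqrt{\lambda/w}$.
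\end{abstract}

\section{Introduction}

A maze can be solved by filling it and then discarding what is not needed. The slime mould of Nakagaki, Yamada and T\'oth~\cite{nakagaki} does so, and Bonifaci, Mehlhorn and Varma~\cite{bonifaci} proved that a model of this process converges to a shortest path. Adamatzky~\cite{adamatzky} showed that the plasmodium need not fill the maze: an attractant released at the destination leads it there in one pass. All 35 of his experiments ended with a path. Typically it was almost shortest, and sometimes it was the longest available. His simulation finds a shortest path, but there the concentration is defined as a function of the distance to the destination, and is not obtained from the diffusion equation.

Gradients also lead droplets and cells through mazes~\cite{lagzi,reynolds}, and the steepest gradient is often identified with the shortest path~\cite{demystified}. Later studies consider random choices at junctions~\cite{gandhi} and agents that generate their own gradients~\cite{tweedy,echo}. With true diffusion the identification can fail, because side channels drain a short route of attractant and may feed a long one.

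The closest mathematical results concern either arrival or very fast decay. As the decay length tends to zero, the logarithm of the concentration recovers the distance~\cite{varadhan}, a limit used in path planning~\cite{spheres}. Jing and Meister~\cite{jing} study the resolvent of an unweighted graph of maximum degree $\Delta$ and diameter $d$. Greedy ascent reaches the goal if the gain is below $1/\Delta$, and distances are exact if it is below $1/(\Delta+\Delta^{d-1})$. Steinerberger~\cite{steinerberger} proves arrival for descent on a Laplacian eigenvector, and asks for bounds on the length of such paths in graphs and in domains. In this paper we keep the decay length fixed, let the maze be arbitrarily large, and prove matching upper and lower bounds on the length of a path guided by the attractant.

\section{Guaranteed maze-solving}

The concentration of attractant obeys
\begin{equation}\label{pde}
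\partial_t u=D\nabla^2u-\kappa u,\qquad D,\kappa>0 .
\end{equation}
It is held at $1$ at the destination and is initially $0$ elsewhere. The walls are impermeable. The \emph{decay length} is $\lambda=\sqrt{D/\kappa}$. The steady field $u_\infty$ takes values in $(0,1]$, and the comparison principle gives
\begin{equation}\label{comp}
\partial_t u\ge0,\qquad 0\le u_\infty-u\le e^{-\kappa t}.
\end{equation}

A \emph{network maze} is a finite connected graph with vertex degrees at most $\Delta$, where $\Delta\ge3$, whose edges (channels) have lengths at least $\ell$. The inoculation site $s$ and the destination $z$ are distinct vertices at distance $L$. The concentration is continuous, and at each vertex other than $z$ its outward derivatives along the exits sum to zero.

We model the active zone as a point, the \emph{tip}, and write $\Lambda$ for the length of its path. A \emph{one-pass rule} has a single tip, which follows each chosen channel to its end and never uses a channel twice. We compare two such rules.
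\begin{itemize}
\item The \emph{dominant rule} always takes an exit with the largest outward derivative. It idealises the mutual inhibition of active zones proposed in~\cite{adamatzky}.
\item The \emph{proportional rule} does so at $s$ only. At later vertices it chooses among the exits with positive derivative, with probabilities proportional to these derivatives.
\end{itemize}

A general \emph{search strategy} grows continuously from $s$ with any number of tips, may retract for free, and has unlimited memory and randomness. It knows $\Delta,\ell,\lambda$ and the distances it has covered. At each point reached it sees the exits, arbitrarily numbered, and the exact concentration and its derivatives. Its \emph{cost} is the total length of channel explored before $z$ is reached.

Put $\theta=\ell/\lambda$. Let $M$ be the larger root of
\begin{equation}\label{quad}
M^2-\Delta M\cosh\theta+\Delta-1=0,
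\end{equation}
and define
\[
m=\frac{M}{\Delta-1},\qquad \rho=\frac{\ln M}{\theta},\qquad
\rd=\frac{\ln M}{\ln m},\qquad K=16\Delta\coth^2\theta .
\]
We shall see that $1<m<e^\theta<M$. Hence
\begin{equation}\label{order}
1<\rho<\rd,\qquad \rho<1+\frac{\lambda}{\ell}\ln(\Delta-1).
\end{equation}
Throughout, $0<\delta<1$.

\begin{theorem}\label{main}
Let the field be steady.

(a) In every network maze the proportional rule reaches $z$ along a simple path, and
\[
\E\,e^{2\Lambda/\lambda}\le K\,u_\infty(s)^{-2}\le K e^{2\rho L/\lambda}.
\]
In particular $\E\Lambda\le\rho L+\frac\lambda2\ln K$, and $\Lambda\le\rho L+\frac\lambda2\ln(K/\delta)$ with probability at least $1-\delta$.

(b) For every search strategy and every $\rho'<\rho$ there are network mazes, with $L$ arbitrarily large, in which the expected cost exceeds $\rho'L$.
\end{theorem}

\begin{theorem}\label{det}
Let the field be steady.

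(a) In every network maze the dominant rule reaches $z$ along a simple path with
$\Lambda\le\rd L+\ell\ln(1+\coth\theta)/\ln m$.

(b) For every deterministic one-pass rule and every $\rho'<\rd$ there are network mazes, with $L$ arbitrarily large, in which $\Lambda>\rho'L$.
\end{theorem}

The tip need not wait for the field to become steady.

\begin{corollary}\label{time}
Put $\nu=(\rho L+\frac\lambda2\ln K)/\ell$. Release the tip at a time
\[
t_0\ge\kappa^{-1}\bigl(\rho L/\lambda+\ln(K\nu/\delta)\bigr),
\]
and let it apply the proportional rule to the developing field. With probability at least $1-2\delta$ it reaches $z$ along a simple path of length at most $\rho L+\frac\lambda2\ln(K/\delta)$. At constant speed, $O(L)$ time therefore suffices for waiting and travel together.
\end{corollary}

Next we give the channels a width. A \emph{smooth maze} is a bounded smooth domain, in any dimension, containing a closed smooth destination region $Z$ that does not touch the walls. The rest of the maze, $\Omega$, is connected. The tip starts at time $t_0$ from a uniformly random point of an open patch $B\subset\Omega$. Until it reaches $Z$ it obeys the logarithmic law of Keller and Segel~\cite{keller},
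\[
\dot X=\chi\nabla\ln u(X,t),\qquad\chi>0 .
\]

\begin{theorem}\label{smooth}
Let $t_0\ge1/\kappa$ and $u_B=\inf_Bu(\cdot,t_0)$. Let $V$ be the volume of the part of $\Omega$ within distance $\lambda$ of $Z$. For every $R>0$, with probability at least
\[
1-\frac{3V}{u_B^2|B|}\cdot\frac{R}{e^R-1},
\]
the tip reaches $Z$ by time $t_0+R\lambda^2/\chi$ and $\Lambda\le R\lambda/2$.
\end{theorem}

As $u_B\to0$, with $V/|B|$ and the error probability fixed, this gives $\Lambda\le(1+o(1))\lambda\ln(1/u_B)$. The leading term is the same as in Theorem~\ref{main}. In the plane it can be bounded by geometry alone. Below, $C$ and $c$ denote positive absolute constants, whose values may change from line to line.

\begin{theorem}\label{plane}
In a planar smooth maze let $B$ and $Z$ be discs of radius $w$ about $s$ and $z$, with $|s-z|>3w$. Let $L$ be the length of a shortest curve from $s$ to $z$ that stays at least $2w$ from the walls. Suppose $w\le\lambda\le L<\infty$, and release the tip at a time $t_0\ge1/\kappa$ when $u\ge u_\infty/2$ on $B$.

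(a) Every $t_0\ge CL/(\kappa\sqrt{\lambda w})$ is such a time. With probability at least $1-\delta$ the tip arrives with
\[
\Lambda\le C\bigl(L\sqrt{\lambda/w}+\lambda\ln(1/\delta)\bigr),
\]
and its travel time is at most $2\lambda/\chi$ times this bound.

(b) For all $w\le\lambda$ there are such mazes, with $L$ arbitrarily large, in which every tip that arrives has $\Lambda\ge cL\sqrt{\lambda/w}$.
\end{theorem}

\section{Mechanics of maze-solving: Networks}

In all proofs we choose units with $\lambda=\kappa=1$, so that $\ell=\theta$. In this section $u$ denotes the steady field, except in the last proof.

Along a channel entered with value $u_0$ and derivative $j$,
\begin{equation}\label{edge}
u(a)=u_0\cosh a+j\sinh a,\qquad u'(a)=u_0\sinh a+j\cosh a .
\end{equation}
If $j\ge0$, then $u$ increases along the whole channel. Reading \eqref{edge} backwards and using $u>0$, we find that on arrival at the end of any channel
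\begin{equation}\label{arrive}
u'<u\coth\theta .
\end{equation}
Over a length $a$, the relative slope $q=u'/u$ changes to
\[
F_a(q)=\frac{\sinh a+q\cosh a}{\cosh a+q\sinh a}.
\]
This function increases with $q$ where its denominator is positive. For $q>1$ it exceeds $1$ and decreases with $a$. Also $F_\theta(q)/q$ is strictly decreasing for $q>0$.

The polynomial in \eqref{quad} is negative at $e^\theta$. The number $m$ is the larger root of $(\Delta-1)x^2-\Delta x\cosh\theta+1$, which is negative at $\cosh\theta$ and positive at $e^\theta$. Thus $\cosh\theta<m<e^\theta<M$. Define $q_*>1$ and $b\in(0,1)$ by
\[
\cosh\theta+q_*\sinh\theta=M,\qquad\cosh\theta+b\sinh\theta=m .
\]
The two quadratic equations then read
\begin{equation}\label{fixed}
(\Delta-1)F_\theta(q_*)=q_*,\qquad\sinh\theta+b\cosh\theta=(\Delta-1)bm .
\end{equation}

The number $M$ is the familiar decay factor per edge in a regular tree; see~\cite{harrell} for decay on metric graphs. We first check that no maze attenuates the signal faster.

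\begin{lemma}\label{atten}
In every network maze, $u(s)\ge M^{-L/\theta}=e^{-\rho L}$.
\end{lemma}

\begin{proof}
Let $p>0$ be the largest value of $-u'/u$ over all exits of all vertices. Traverse a channel of length $a$ from $x$ to $y$, and let $q$ be the value of $-u'/u$ on arrival. If $y=z$ then $q\le0$. Otherwise the balance of derivatives at $y$ gives $q\le\bar q:=(\Delta-1)p$. By \eqref{edge} read backwards,
\[
u(x)=u(y)(\cosh a+q\sinh a),
\]
and $-u'/u=F_a(q)$ on departure from $x$.

Suppose $\bar q>q_*$. For the exit that attains $p$, the properties of $F$ and \eqref{fixed} give
$p\le F_a(\bar q)\le F_\theta(\bar q)<\bar q/(\Delta-1)=p$, which is impossible. Hence $q\le q_*$ for every channel. The function $\ln(\cosh a+q_*\sinh a)$ is concave and vanishes at $0$. Since $a\ge\theta$, it follows that $u(x)/u(y)\le M^{a/\theta}$. Multiply along a shortest path from $z$ to $s$.
\end{proof}

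The next proof compares the tip's path with its reversal, an idea used by Peyre~\cite{peyre} for Carne's bound on random walks. Following a flow at random is also a standard device~\cite{lyons}. The outcome is a decay estimate of Agmon's type~\cite{agmon} in which the length actually travelled replaces the distance.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $J(x)$ be the sum of the moduli of the negative outward derivatives at a vertex $x$. For $x\ne z$ this is also the sum of the positive ones. By \eqref{arrive}, $J(z)\le\Delta\coth\theta$.

A tip that leaves a vertex with non-negative derivative reaches the next one with a larger value of $u$ and a positive derivative. Unless that vertex is $z$, it has an exit with positive derivative. So the path is simple and ends at $z$.

Start proportional choices at a vertex $x_0$ with $J(x_0)>0$. Let $\pi$ be a possible path, with vertices $x_0,\dots,x_n=z$. Let its $i$th channel have length $a_i$, and let the derivatives at the beginning and end of that channel be $j_i^-$ and $j_i^+$. The probability of $\pi$ is
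\[
P(\pi)=\prod_{i=1}^n\frac{j_i^-}{J(x_{i-1})}.
\]
Along a channel, $(uu')'=u'^2+u^2\ge2uu'$. Therefore
\begin{equation}\label{growth}
u(x_i)j_i^+\ge e^{2a_i}u(x_{i-1})j_i^- .
\end{equation}

Now let a second walker start at $z$ and choose exits with negative derivative, in proportion to the moduli. It stops if there is no such exit, or if $u$ fails to decrease along the whole chosen channel. It begins with the reversal of $\pi$ with probability
\[
Q(\pi)=\prod_{i=1}^n\frac{j_i^+}{J(x_i)}.
\]
It visits $x_0$ at most once, so $\sum_\pi Q(\pi)\le1$. By \eqref{growth} and $u(z)=1$,
\[
\frac{Q(\pi)}{P(\pi)}=\frac{J(x_0)}{J(z)}\prod_{i=1}^n\frac{j_i^+}{j_i^-}
\ge\frac{u(x_0)J(x_0)}{J(z)}\,e^{2|\pi|},
\]
where $|\pi|$ is the length of $\pi$. Summing over $\pi$ gives
\begin{equation}\label{moment}
\sum_\pi P(\pi)e^{2|\pi|}\le\frac{\Delta\coth\theta}{u(x_0)J(x_0)} .
\end{equation}

It remains to include the first channel, of length $a$, from $s$ to $x_0$. Its initial derivative $j$ is non-negative. For later use we assume only that
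\begin{equation}\label{first}
j\ge-\tfrac12u(s)\tanh\theta .
\end{equation}
As $\tanh(a/2)>\frac12\tanh\theta$, formula \eqref{edge} still gives $u(x_0)>u(s)$. It also gives
\begin{equation}\label{firstend}
u(x_0)\ge\tfrac12u(s)\cosh a,\qquad J(x_0)\ge\tfrac12u(s)\tanh\theta\cosh a .
\end{equation}
So $u(x_0)J(x_0)\ge u(s)^2e^{2a}\tanh\theta/16$, and \eqref{moment} yields $\E e^{2\Lambda}\le Ku(s)^{-2}$. Lemma~\ref{atten} and the inequalities of Jensen and Markov give the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}(a)]
The path is simple and ends at $z$, as above. For $a\ge\theta$ we have
\[
\cosh a+b\sinh a\ge m^{a/\theta},\qquad
\sinh a+b\cosh a\ge(\Delta-1)b\,m^{a/\theta},
\]
with equality at $a=\theta$ by the definition of $b$ and \eqref{fixed}. The first inequality holds because the logarithm of its left side is convex and vanishes at $0$. The second holds because its left side has logarithmic derivative at least $1>(\ln m)/\theta$.

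Put $\Phi=u+bu'$ on arrival at a vertex, and $\Phi=u(s)$ at the start. The steepest exit has derivative $j\ge u'/(\Delta-1)$, and $j\ge0$ at $s$. By \eqref{edge}, the next value of $\Phi$ is
\begin{equation}\label{phi}
u(\cosh a+b\sinh a)+j(\sinh a+b\cosh a)\ge m^{a/\theta}\Phi .
\end{equation}
At $z$ we have $\Phi\le1+\coth\theta$ by \eqref{arrive}. Thus $u(s)m^{\Lambda/\theta}\le1+\coth\theta$, and Lemma~\ref{atten} finishes the proof.
\end{proof}

For the lower bounds we build a maze and its field together. We start with $u(s)=1$ and extend open ends of channels by \eqref{edge}, keeping the derivatives balanced at each vertex. Finally the ends meet at $z$ with a common value $U$. By uniqueness, the function so built, divided by $U$, is the steady field. We need two components.

\begin{lemma}[Joining]\label{join}
Suppose $N$ open ends have values at most $h$ and satisfy $0\le u'\le2u\coth\theta$. Put $H_N=(3\cosh\theta)^{1+\lceil\log_2N\rceil}$. For every $U\ge hH_N$ the ends can be merged into one end of value $U$, using vertices of degree $3$ and channels of length at least $\theta$.
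\end{lemma}

\begin{proof}
Prolong each end until its value is $3h\cosh\theta$. By \eqref{edge} this takes length at least $\theta$, so \eqref{arrive} holds. Join the ends in pairs, leaving one over if necessary, and continue each pair with the sum of its derivatives. The hypothesis now holds for $\lceil N/2\rceil$ ends, with $3h\cosh\theta$ in place of $h$. Repeat until one end remains, and prolong it to the value $U$.
\end{proof}

\begin{lemma}[Leaky route]\label{leaky}
An open end with $u'\ge0$ can be continued by $n$ channels of length $\theta$, with finite dead-end trees attached, so that its value is multiplied by at least $G_n$. Here $G_n\le M^n$ does not depend on the end, and $G_n=M^{n-o(n)}$.
\end{lemma}

\begin{proof}
Let $T_0$ be empty, and let $T_{r+1}$ be a channel of length $\theta$ followed by $\Delta-1$ copies of $T_r$. At the entrance of $T_r$ we have $-u'/u=p_r$, where $p_0=0$ and $p_{r+1}=F_\theta((\Delta-1)p_r)$. This sequence is increasing and bounded. The positive fixed point is unique, so $(\Delta-1)p_r\to q_*$ by \eqref{fixed}.

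Attach $\Delta-2$ copies of $T_n$ at each inner vertex of the route. The relative slopes $q_0,\dots,q_{n-1}$ on departure along the route satisfy $q_0\ge0$ and
\[
q_{i+1}=F_\theta(q_i)+(\Delta-2)p_n .
\]
By induction $q_i\ge(\Delta-1)p_i$. We may therefore take
\[
G_n=\prod_{i<n}\bigl(\cosh\theta+(\Delta-1)p_i\sinh\theta\bigr),
\]
whose factors increase to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix $0<\varepsilon<1$ and a power of two $N\ge\rho/\varepsilon^2$. Let $n$ be large. Grow from $s$ a full binary tree with $N$ leaves and channels of length $\theta$. Take the derivatives at $s$ to be zero, and split the derivative equally at each branching. Continue each leaf by a plain channel, an \emph{arm}. Call the point at distance $\varepsilon n\theta$ along an arm its \emph{gate}. All arms carry the same field.

Choose one arm uniformly at random. From its gate lead a leaky route of $n$ channels to $z$. The value at $z$ is some $U\ge G_n$ that does not depend on the choice. Prolong the other arms to the value $U/H_N$, which lies beyond their gates for large $n$. Then join them to $z$ by Lemma~\ref{join}. In this maze
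\[
L\le\theta\log_2N+(1+\varepsilon)n\theta,
\]
and $L\to\infty$ with $n$ by Lemma~\ref{atten}. On the tree and the arms $0\le u'\le u$. Hence the joining starts at a distance of at least $R=\ln(G_n/H_N)=\rho n\theta-o(n)$ from $s$, measured along the tree and an arm.

Fix the random bits of the strategy. While its cost is below $R$ and it has not reached the chosen gate, it observes exactly what it would observe if all $N$ arms were plain. That reference run is independent of the chosen arm. At cost below $R$ it reaches at most $R/(\varepsilon n\theta)\le\rho/\varepsilon\le\varepsilon N$ gates. So with probability at least $1-\varepsilon$ it misses the chosen gate, and then the real run costs at least $R$.

Averaging over the random bits, we find one choice of arm for which the expected cost is at least $(1-\varepsilon)R$. The ratio of this to $L$ is at least $\rho(1-\varepsilon)/(1+\varepsilon)-o(1)$, which exceeds $\rho'$ for small $\varepsilon$ and large $n$.
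\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}(b)]
Give $s$ two exits with derivative zero. One is a leaky route of $n$ channels to $z$, where the value is $U\ge G_n$. The other is a \emph{spine} of $k$ channels of length $\theta$. At the end of each of these channels, split the derivative equally among $\Delta-1$ onward exits. Leave open all exits that do not continue the spine.

Equality holds in \eqref{phi} along the spine. So there are at most $\Delta k$ open ends, each with $u\le m^k$ and $0\le u'\le u$. Take the largest $k$ with $m^kH_{\Delta k}\le G_n$, and join the ends to $z$ by Lemma~\ref{join}. Since $\ln H_{\Delta k}=O(\ln k)$, we have $k=\rd n-o(n)$.

At each vertex of the spine the onward exits look identical. We number them, one vertex after another, so that the given deterministic rule follows the spine. Then $\Lambda\ge k\theta$, whereas $L\le n\theta$. Again $L\to\infty$ by Lemma~\ref{atten}.
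\end{proof}

\begin{proof}[Proof of Corollary~\ref{time}]
Put $v=u_\infty-u(\cdot,t)$ for $t\ge t_0$. By \eqref{comp}, $0\le v\le e^{-t_0}$ and $v''=v+\partial_tv\le v$. Along any exit, therefore,
\[
0\le v(\theta)\le v(0)\cosh\theta+v'(0)\sinh\theta,
\]
and $v'(0)\ge-e^{-t_0}\coth\theta$. At a vertex other than $z$ these derivatives sum to zero. So the sum of their moduli is at most
\[
\eta=2\Delta e^{-t_0}\coth\theta\le\frac{\delta\,u_\infty(s)\tanh\theta}{8\nu},
\]
where we used Lemma~\ref{atten}. As $\nu\ge1$, the exit taken at $s$ satisfies \eqref{first} for the steady field.

Let a second tip take the same exit and then apply the proportional rule to the steady field. The bounds of Theorem~\ref{main}(a) hold for it, so it makes at most $\nu$ choices in expectation. At each of them $J\ge\frac12u_\infty(s)\tanh\theta$, by \eqref{edge} and \eqref{firstend}. The laws of the two tips' choices at such a vertex differ in total variation by at most $\eta/J\le\delta/\nu$. Coupling the choices one at a time, we make the paths coincide with probability at least $1-\delta$.
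\end{proof}

\section{Mechanics of maze-solving: Wide channels}

In a channel of finite width the streamlines themselves divide at a junction, and the random starting point replaces the random choices. The reversed walk is replaced by Liouville's formula for the Jacobian of a flow. Nazarov, Sodin and Volberg~\cite{nazarov} used that formula to control long gradient curves of a random potential.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Write $\mathcal E(g)=\int_\Omega(|\nabla g|^2+g^2)$, and let $\varphi=\max(0,1-\operatorname{dist}(\cdot,Z))$. Integration by parts in \eqref{pde} gives
\[
\frac{d}{dt}\mathcal E(u)=-2\int_\Omega(\partial_tu)^2\le0,\qquad
\frac{d}{dt}\int_\Omega(u-\varphi)^2\le\mathcal E(\varphi)-\mathcal E(u).
\]
Hence $t\mathcal E(u(\cdot,t))\le t\mathcal E(\varphi)+\int_\Omega\varphi^2\le(2t+1)V$, and
\begin{equation}\label{energy}
\mathcal E(u(\cdot,t))\le3V\qquad(t\ge1).
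\end{equation}

For $t\ge t_0$ the field is smooth and positive on $\overline\Omega$. The velocity is tangent to the walls, so a tip can leave $\Omega$ only by reaching $Z$. Along a trajectory define
\[
S(t)=\chi\int_{t_0}^t\bigl(|\nabla\ln u|^2+1\bigr)\,dt',
\]
and freeze $S$ on arrival. Then $S$ is at least twice the length travelled, and at least $\chi$ times the duration of travel. It suffices to bound $\mathbb P(S(\infty)\ge R)$.

Let $B_t$ be the set of starting points of tips that have not arrived by time $t$. The flow maps $B_t$ injectively into $\Omega$; call its Jacobian $W$. By \eqref{comp} we have $\partial_tu\ge0$, and so $\nabla^2u\ge u$. Along a trajectory, therefore,
\[
\frac{d}{dt}\ln W=\chi\nabla^2\ln u\ge\chi\bigl(1-|\nabla\ln u|^2\bigr),\qquad
\frac{d}{dt}\ln u\ge\chi|\nabla\ln u|^2 .
\]
Adding twice the second inequality to the first gives $u^2W\ge u_B^2e^S$. Changing variables by the flow and using \eqref{energy}, we get
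\[
\int_{B_t}\frac{d}{dt}e^S
\le\frac{\chi}{u_B^2}\int_{B_t}\bigl(|\nabla u|^2+u^2\bigr)(X,t)\,W
\le\frac{3\chi V}{u_B^2}.
\]
Integration up to $t_1=t_0+R/\chi$ yields $\E(e^{S(t_1)}-1)\le3VR/(u_B^2|B|)$.

If $S(\infty)\ge R$, then $S(t_1)\ge R$: either $S$ is frozen by time $t_1$, or $S(t_1)\ge\chi(t_1-t_0)=R$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Put $f=-\ln u_\infty$, extended by $0$ on $Z$. In $\Omega$ it satisfies $\nabla^2f=|\nabla f|^2-1$. As in Moser's logarithmic estimate~\cite{moser}, multiply by $\varphi^2$, with $\varphi$ Lipschitz, and integrate by parts. The derivative of $f$ along the normal pointing out of $\Omega$ is zero on the walls and non-positive on $\partial Z$. Thus
$\int\varphi^2|\nabla f|^2\le\int\varphi^2-2\int\varphi\nabla\varphi\cdot\nabla f$, and so
\begin{equation}\label{cacc}
\int_\Omega\varphi^2|\nabla f|^2\le4\,\mathcal E(\varphi).
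\end{equation}

Let $\Gamma$ be any curve from $s$ to $z$ that stays at least $2w$ from the walls. Put $x_0=s$. While $|x_i-z|>w$, let $x_{i+1}$ be the last point of $\Gamma$ at distance $w$ from $x_i$. This gives at most $1+|\Gamma|/w$ points, pairwise at least $w$ apart. Append $z$ to the list.

By the planar Poincar\'e inequality, the means of $f$ over the discs of radius $w$ about $x_i$ and $x_{i+1}$ differ by at most $C\|\nabla f\|_{L^2(D_i)}$. Here $D_i$ is the disc of radius $2w$ about $x_i$, and these discs have bounded overlap. The mean over the last disc, $Z$, is zero. The oscillation of $f$ on the first disc, $B$, is at most $C$ by Harnack's inequality, since $w\le1$. The Cauchy--Schwarz inequality and \eqref{cacc} now give
\begin{equation}\label{chain}
\sup_Bf\le C+C\sqrt{|\Gamma|\,\mathcal E(\varphi)/w}
\end{equation}
whenever $\varphi=1$ within distance $2w$ of $\Gamma$.

(a) Take $|\Gamma|=L\ge1$. Let $\varphi$ fall linearly from $1$ to $0$ as the distance from $\Gamma$ grows from $2w$ to $2w+1$. Its support has area at most $CL$, so $\mathcal E(\varphi)\le CL$ and $\sup_Bf\le CL/\sqrt w$. The claim about $t_0$ follows from \eqref{comp}. Moreover $V/|B|\le4/w^2$ and $R/(e^R-1)\le e^{-R/2}$. Apply Theorem~\ref{smooth} with $R=C(L/\sqrt w+\ln(1/\delta))$.

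(b) We may assume that $w$ is below a small absolute constant, since otherwise a straight channel suffices. Take a rectangle whose top side, of length $L$, joins $s$ to $z$. Its other three sides form a \emph{bypass} of length $L'=c_1L/\sqrt w\ge3L$, where the absolute constant $c_1$ is chosen below. The maze is the $2w$-neighbourhood of the rectangle's boundary, with a comb added above the middle half of the top side. The teeth of the comb are dead ends of width $4w$ and height $1$, separated by gaps of width $4w$. Smooth the boundary on a scale much smaller than $w$, keeping that neighbourhood inside the maze.

Apply \eqref{chain} to the bypass, with $\varphi$ falling to zero within $4w$ of each end of the top channel. Then $\mathcal E(\varphi)\le C(wL'+1)$. For large $L$ this gives
\begin{equation}\label{bypass}
\inf_Bu_\infty\ge e^{-CL'} .
\end{equation}

Next we bound $u_\infty$ in the middle of the comb. Consider the $2i$ teeth nearest a central gap, together with the stretch of the top channel that they span. Let $I_i$ be the integral of $|\nabla u_\infty|^2+u_\infty^2$ over this region. Let $A_i$ be the part of the channel under the middle halves of the two gaps next to it.

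On a vertical segment through the channel and the middle half of a tooth, $\sup u_\infty^2\le2\int(|\partial_yu_\infty|^2+u_\infty^2)\,dy$, because the segment has length at least $1$. So the integral of $u_\infty^2$ over the part of the channel under the middle halves of the next two teeth is at most $8w(I_{i+1}-I_i)$. Horizontal shifts by $4w$ carry this part to $A_i$. Integrating $\partial_xu_\infty$ along the shifts, we obtain
\[
\int_{A_i}u_\infty^2\le Cw(I_{i+1}-I_i).
\]
Test $\nabla^2u_\infty=u_\infty$ with $\psi u_\infty$, where $\psi$ is $1$ on the region defining $I_i$ and falls linearly to $0$ across $A_i$. This gives
\[
I_i\le\frac Cw\int_{A_i}u_\infty|\nabla u_\infty|\le\frac C{\sqrt w}(I_{i+1}-I_i).
\]
Hence $I_{i+1}\ge(1+c\sqrt w)I_i$ for at least $cL/w$ successive indices. By \eqref{energy}, $\mathcal E(u_\infty)\le3V\le C$. Therefore $I_1\le Ce^{-cL/\sqrt w}$.

Let $\Sigma$ be the cross-section of the channel at the centre of the central gap. The function $u_\infty^2$ is subharmonic, also after reflection in the flat walls. So $u_\infty^2\le Cw^{-2}I_1$ on $\Sigma$. Comparing with \eqref{bypass}, we see that for small $c_1$ and large $L$,
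\[
\sup_\Sigma u_\infty<\tfrac12\inf_Bu_\infty .
\]
The concentration at the tip never decreases, and $u\le u_\infty$. So the tip cannot cross $\Sigma$. It must go round the bypass, and $\Lambda\ge L'-L-Cw\ge L'/2$.
\end{proof}

\section{Discussion}

We proved that a single tip with no map and no memory can solve any network maze in linear time, within a constant factor of the shortest path. By \eqref{order}, the factor is below $1+\varepsilon$ once $\lambda\le\varepsilon\ell/\ln(\Delta-1)$, however large the maze. In a steady field the restriction to one pass costs nothing in the leading term of the worst case. Table~\ref{tab} compares the guarantees.

\begin{table}[ht]
\centering\small
\caption{Guarantees on path length for maze-solvers.}\label{tab}
\begin{tabular}{p{0.3\textwidth}p{0.17\textwidth}p{0.41\textwidth}}
Solver & Part occupied & Length of path\\ \hline
Pruning model~\cite{bonifaci} & Whole maze & Shortest in the limit\\
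Single-pass plasmodium~\cite{adamatzky} & About one path & No bound\\
Resolvent ascent~\cite{jing} & One path & Shortest if the gain is small in terms of the diameter\\
Dominant rule & One path & $\rd L+O(1)$; best constant for deterministic one-pass rules\\
Proportional rule & One path & $\rho L+O(1)$ on average; best constant for all strategies\\
Logarithmic law, planar & One path & $O(L\sqrt{\lambda/w})$; sharp order
\end{tabular}
\end{table}

How much does the choice of rule matter? For $\Delta=3$, the pair $(\rho,\rd)$ is about $(1.04,1.07)$ when $\lambda=\ell/10$, about $(1.42,1.95)$ when $\lambda=\ell$, and about $(7.1,48)$ when $\lambda=10\ell$. As $\lambda/\ell\to\infty$, equation \eqref{quad} gives
\[
\rho\sim\frac\lambda\ell\ln(\Delta-1),\qquad
\rd\sim\frac{2(\Delta-2)}{\Delta}\Bigl(\frac\lambda\ell\Bigr)^2\ln(\Delta-1).
\]
Always letting the strongest active zone win is thus quadratically worse, in the worst case, than drawing lots in proportion to the signal. The lower bounds also show that long paths, such as those seen in~\cite{adamatzky}, can occur without any error of sensing.

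These are theorems about a model, and we do not claim that \emph{P.~polycephalum} uses the proportional rule. The model requires $\kappa>0$. It also covers a stable attractant whose source grows like $e^{\kappa t}$: dividing the concentration by this factor gives \eqref{pde} and leaves our rules unchanged. The tip must sense concentrations that are exponentially small in $L$, which limits the size of a practical maze (compare~\cite{echo}). Finally, the optimality statements in Theorems~\ref{main} and~\ref{det} concern one steady attractant that the organism does not alter. Whether a second attractant, or consumption by the organism~\cite{tweedy}, can lower the constant $\rho$ is left open.

\end{document}
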